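\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Piecewise linear models for coarse expanding dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every weakly coarse expanding system on the $2$-sphere is topologically conjugate, near its repellor, to a uniformly expanding piecewise linear map. Critical points may be recurrent or periodic, and no iterate is taken. In particular, every topological Collet--Eckmann rational map and every expanding Thurston map has such a model. If the repellor is the whole sphere and there are $m$ critical points, we embed the model in a $2m$-parameter family which plays the role of the tent family: every nearby branched covering with $m$ critical points is semiconjugate, by a monotone map close to the identity, to exactly one of its members.
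\end{abstract}

\maketitle

\section{Introduction}

The search for linear models of topologically expanding maps begins with Parry \cite{Parry}, who proved that a strongly transitive piecewise monotone interval map is conjugate to a piecewise linear one. Milnor and Thurston \cite{MT} showed that every unimodal map of positive entropy is semiconjugate to a tent map. On closed manifolds, the work of Shub \cite{Shub} and Gromov \cite{Gromov} shows that every expanding map is conjugate to an affine one.

On the $2$-sphere, an expanding map has to be branched. The postcritically finite ones are the \emph{expanding Thurston maps} of Bonk--Meyer \cite{BM}, and Ha\"issinsky--Pilgrim \cite{HP} gave a purely topological axiom of expansion for general branched covers. Das, Przytycki, Tiozzo, Urba\'nski and Zdunik \cite{DPTUZ} developed the thermodynamic formalism for the resulting class of \emph{weakly coarse expanding} systems, in which critical points may be recurrent or periodic. This class contains the rational maps satisfying the \emph{topological Collet--Eckmann} (TCE) condition \cite{PRS}, which have positive measure in every degree \cite{Asp}.

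In these works, expansion is made uniform by passing to an abstract metric, which is usually fractal and need not be doubling. In the other direction, Blokh--Cleveland--Misiurewicz \cite{BCM} studied \emph{expanding polymodials}, planar branched covers which stretch Euclidean lengths as tent maps do. These appear in \cite{DPTUZ} as one family of examples among many.

The purpose of this paper is to show that, on the sphere, there are no other kinds of examples: topological expansion always comes from uniform expansion of a map with finitely many affine pieces. We identify $S^2$ with the surface of a cube; see Section \ref{S:def} for the definitions.

\begin{theorem}\label{T:main}
Let $f:W_1\to W_0\subseteq S^2$ be a weakly coarse expanding system with repellor $X$. Then there is a homeomorphism $h$ of $S^2$ such that, for $F:=h\circ f\circ h^{-1}$:
\begin{enumerate}
\item $F$ is piecewise linear on a neighborhood $V$ of $h(X)$;
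\item there are $c>0$ and $\lambda>1$ such that
$$|DF^n\xi|\ge c\lambda^n|\xi|$$
for every tangent vector $\xi$ at a point $x$ with $x,\dots,F^{n-1}(x)\in V$;
\item a potential $\varphi:X\to\R$ is topologically H\"older if and only if $\varphi\circ h^{-1}$ is H\"older continuous in the Euclidean metric.
\end{enumerate}
Conversely, every system with properties \textup{(1)} and \textup{(2)} satisfies the \textup{[Expansion]} axiom.
\end{theorem}

By (3), the thermodynamic formalism of \cite{DPTUZ} on the sphere is exactly that of ordinary H\"older potentials for expanding piecewise linear branched covers. For rational maps the model is global.

\begin{corollary}\label{C:rational}
Every TCE rational map is topologically conjugate, on the whole sphere, to a piecewise linear map which is uniformly expanding near the image of the Julia set.
\end{corollary}

Our second result is a local analogue of the Milnor--Thurston theorem. A continuous surjection is \emph{monotone} if its fibers are connected.

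\begin{theorem}\label{T:family}
Let $f:S^2\to S^2$ be weakly coarse expanding, with $m$ critical points. After a topological conjugacy, $f$ belongs to a continuous family $(F_w)_{w\in\R^{2m}}$ of uniformly expanding piecewise linear branched coverings with the following properties. There are $\varepsilon>0$ and a $C^0$ neighborhood $\mathcal N$ of $f$, among branched coverings with $m$ critical points, such that:
\begin{enumerate}
\item for each $g\in\mathcal N$ there is exactly one pair $(w,\pi)$ with $\pi:S^2\to S^2$ monotone, $\varepsilon$-close to the identity, and
$$\pi\circ g=F_w\circ\pi;$$
\item the parameter $w$ depends continuously on $g$;
\item $\pi$ is a homeomorphism, unless $g$ has a nondegenerate continuum all of whose iterates have diameter at most $2\varepsilon$;
\item the parameters $w$ for which $F_w$ is postcritically finite are dense.
\end{enumerate}
\end{theorem}

Thus $f$ has $2m$ local topological moduli. If $f$ has degree $d$ and simple critical points, then $2m=4d-4$, and $\mathcal N$ contains all nearby branched coverings, rational or not. The exception in (3) is needed: as in the tent family, small attracting basins and small Julia sets are collapsed (compare \cite{GHMZ}).

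The closest earlier result known to us is due to Bartholdi--Dudko \cite[Theorem A]{BD}. They prove that a Levy-free Thurston map, not doubly covered by a torus endomorphism, is combinatorially equivalent to a map expanding a Riemannian metric. There the postcritical set is finite, and periodic critical points become attracting cusps. As far as we know, Theorem \ref{T:main} is new even for expanding Thurston maps. We do not obtain an analogue of the constant slope in Parry's theorem, and Theorem \ref{T:family} does not treat the splitting of a multiple critical point.

\smallskip
The proof uses no invariant graph, Markov partition or conformal structure. Its basic step is a surgery near a \emph{nice} set $Y$, that is, one whose boundary never returns close to it. If the orbits which avoid $Y$ are already expanded, then $\partial Y$ lies at infinite distance in the metric pulled back by the return map. This leaves room to make the map arbitrarily steep on $Y$ at no cost elsewhere, by means of a Lipschitz extension theorem for homeomorphisms. An induction over compact invariant sets then gives expansion away from the critical points. A last surgery at the critical points gives the family $(F_w)$, and a pullback argument in the style of Thurston \cite{DH} finds the parameter and the conjugacy at the same time.

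\smallskip
In Section \ref{S:def} we give the definitions, and in Section \ref{S:nice} we construct nice sets. Section \ref{S:lip} contains the extension theorem and involves no dynamics. In Section \ref{S:away} we obtain expansion away from the critical points. Theorem \ref{T:main} and Corollary \ref{C:rational} are proved in Section \ref{S:crit}, and Theorem \ref{T:family} in Section \ref{S:family}.

\section{Definitions}\label{S:def}

\subsection{Coarse expanding systems}

A \emph{system} is a finite branched cover $f:W_1\to W_0$ of degree $d\ge2$ between open subsets of $S^2$, with $\overline{W_1}\subseteq W_0$. Thus $f$ is proper, and has the form $z\mapsto z^k$ in suitable local coordinates in the domain and range. Its \emph{repellor} is $X:=\bigcap_n f^{-n}(W_1)$. A \emph{pullback of order $n$} of a set $E$ is a component of $f^{-n}(E)$.

\begin{definition}[\cite{HP}, \cite{DPTUZ}]
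A system satisfies \textup{[Expansion]} if there is a finite cover $\mathcal U_0$ of $X$ by connected open sets whose pullbacks of order $n$ form covers $\mathcal U_n$ with mesh tending to $0$. It is \emph{weakly coarse expanding} if, in addition, $f|_X$ is locally eventually onto, the critical set is finite, and $X$ is not a point.
\end{definition}

A function on $X$ is \emph{topologically H\"older} if its oscillation on the elements of $\mathcal U_n$ decays exponentially \cite[Section 5.1]{DPTUZ}. Only [Expansion] is used in the proof of Theorem \ref{T:main}, and $W_0,W_1$ need not be connected.

\subsection{Piecewise linear maps}

We give the surface of the cube its length metric. A map is \emph{piecewise linear} (PL) on an open set if it is affine on the triangles of a locally finite triangulation. A \emph{tangent vector} is the one-sided velocity of a polygonal path. So a PL map has a differential at every point, and the chain rule holds. If $F$ is PL and finite-to-one, then $|DF\xi|/|\xi|$ is bounded away from $0$ and $\infty$ on compact sets. We say that $F$ is \emph{expanding on $V$} if it satisfies Theorem \ref{T:main}(2) for some $c,\lambda$.

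A \emph{disc} is a small Jordan domain, and a \emph{polygon} is a closed PL disc. The \emph{track} of $x$ under an isotopy is the path it follows. We write $N_r(E)$ for the $r$-neighborhood of $E$. We use the following standard facts (see \cite{Moise}, \cite{Epstein}, \cite{EK}, \cite{Why}).
\begin{itemize}
\item[(T1)] A PL structure defined near a compact subset of $S^2$ agrees near this subset with a PL structure on $S^2$. All PL structures on $S^2$ are isomorphic.
\item[(T2)] A homeomorphism of PL surfaces which is PL outside a compact set can be made PL by an isotopy with arbitrarily small tracks, supported near this set.
\item[(T3)] A homeomorphism of $S^2$ close to the identity is isotopic to it with small tracks. A uniform limit of homeomorphisms of $S^2$ is monotone.
\end{itemize}

\begin{lemma}\label{L:branch}
Let $F$ be expanding on an open set $V$, and let $Z\subset V$ be compact and free of critical points. There is $s>0$ with the following property. If $z_j=F^j(z_0)\in Z$ for $j<n$, then the branch of $F^{-n}$ taking $z_n$ to $z_0$ is defined on $\overline B(z_n,s)$ and multiplies lengths by at most $c^{-1}\lambda^{-n}$. It takes $F^n(z)$ to $z$ whenever $\dist(F^j(z),z_j)\le s$ for all $j\le n$.
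\end{lemma}

\begin{proof}
For some $r>0$, the map $F$ is injective on the $r$-balls about points of $Z$, and the corresponding branches of $F^{-1}$ are defined on $r$-balls and have images in $V$. Take $s<r\min(c,1)$ and use induction on $n$.
\end{proof}

In particular, an orbit which stays $s$-close to an orbit in $Z$ forever coincides with it.

\subsection{Perturbations and chains}

Let $f$ satisfy [Expansion]. We may assume that:
\begin{itemize}
\item[(N1)] all critical points lie in $X$;
\item[(N2)] for some $r_0>0$, the pullbacks of order $n$ of connected subsets of $W_0$ of diameter at most $r_0$ have diameters tending uniformly to $0$;
\item[(N3)] there is a compact set $W_*\subset W_1$ with $f^{-1}(\overline{W_1})\subset\Int W_*$, such that $f$ is PL outside a compact subset of $\Int W_*$.
\end{itemize}
For (N1) and (N2), replace $W_0,W_1$ by their preimages under a high iterate. For (N3), let $W_2:=f^{-1}(W_1)$. The compact sets $\partial W_2$ and $\partial W_1\supseteq f(\partial W_2)$ are disjoint. Keep the standard PL structure near $\partial W_1$, take its pullback near $\partial W_2$, change coordinates by (T1), and replace $(W_0,W_1)$ by $(W_1,W_2)$. If $X=S^2$, we simply have $W_*=S^2$.

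\begin{definition}
A \emph{$\delta$-perturbation} of $f$ is a map $F=f\circ\alpha^{-1}$, where $\alpha$ is isotopic to the identity by an isotopy supported in $W_*$ with tracks of diameter less than $\delta$. A \emph{$\delta$-chain} is a sequence of connected sets $E_0,\dots,E_n\subseteq W_1$ with $E_{k+1}\subseteq N_\delta(f^{-1}(E_k))$.
\end{definition}

PL $\delta$-perturbations exist for every $\delta$: apply (T2) to the identity of $W_1$, from the PL structure pulled back by $f$ to the standard one. If $F$ is a $\delta$-perturbation, then $F^{-1}(W_1)\subseteq W_*$, and successive $F$-pullbacks of a connected subset of $W_1$ form a $\delta$-chain.

\begin{lemma}\label{L:chains}
Let $\epsilon>0$.
\begin{enumerate}
\item Given $L$, for small $\delta$ every $\delta$-chain satisfies $f^k(E_k)\subseteq N_\epsilon(E_0)$ for $k\le L$.
\item There is $L$ such that, for small $\delta$, every $\delta$-chain with $\diam E_0\le r_0/2$ satisfies $\diam E_k<\epsilon$ for $k\ge L$.
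\item If $\delta$ and $\diam E_0$ are small enough, then $\diam E_k<\epsilon$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (1) follows from uniform continuity on $W_*$. For (2), choose $L$ so that the pullbacks in (N2) of order at least $L$ are smaller than $\min(\epsilon,r_0/2)$. By (1), we have $\diam f^k(E_k)\le r_0$ for $k\le 2L$ and small $\delta$. This gives the claim for $L\le k\le2L$, and we start again from $E_L$. Claim (3) follows from (1) and (2), since a fixed iterate of $f$ has small pullbacks of small sets.
\end{proof}

\section{Nice sets}\label{S:nice}

We adapt the nice sets of Rivera-Letelier \cite{RL} and Przytycki--Rivera-Letelier \cite{PR}, allowing periodic points and perturbations of the map. Given discs $D_a^0\Subset\dots\Subset D_a^q$ about the points $a$ of a finite set, with the $\overline{D_a^q}$ disjoint, we write $D^i:=\bigcup_aD_a^i$. A connected set \emph{crosses a collar} if it meets both $\overline{D^i}$ and $S^2\setminus D^{i+1}$ for some $i<q$.

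\begin{lemma}\label{L:layers}
Let $A\subset X$ be finite. There are arbitrarily small discs $D_a^0\Subset\dots\Subset D_a^6$ about the points $a\in A$ such that:
\begin{enumerate}
\item the sets $f(D_a^i)$ are compactly nested discs, and $D_a^i$ is a pullback of $f(D_a^i)$;
\item for small $\delta$, in a $\delta$-chain with $E_0\subseteq D^5$ no term $E_k$ with $k\ge1$ crosses a collar.
\end{enumerate}
\end{lemma}

\begin{proof}
Call nested discs \emph{layered} if no pullback of $D^q$ of positive order crosses a collar. For $q=6$ this implies (2): by Lemma \ref{L:chains}, each $E_k$ either lies in a pullback of $D^6$ of order $k$ or is too small to cross a collar. We choose all discs with boundaries avoiding the countable postcritical set. Their pullbacks are small, hence again discs.

\smallskip
\textbf{Step 1.} \emph{Let $A'\subset X$ be a finite set of points in distinct grand orbits, each of which is periodic or has infinite orbit. Then for every $q$ there are arbitrarily small layered discs about $A'$.}

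Let $b\in A'$ have period $p$. For a small connected open set $E\ni b$, let $E^*$ be its pullback of order $p$ at $b$; this is its full local preimage. Take small discs $B^0\Subset B$ about $b$, and $N$ such that $B^{*N}\Subset B^0$. Insert discs $B^0\Subset B^1\Subset\dots\Subset B^N=B$. Then $E:=\bigcup_{j<N}(B^j)^{*j}$ satisfies $E^*\Subset E$. Let $E_b^q\supset\overline{E^*}$ be a disc with boundary in $E$. The disc $(E_b^q)^*$ has boundary in $E^*$, so we can choose
$$(E_b^q)^*\Subset E_b^0\Subset\dots\Subset E_b^q$$
(compare \cite[Lemma 5.2]{DPTUZ}). Now let $k$ be a large multiple of all the periods. For nonperiodic $b$, take discs $E_b^i$ about $f^k(b)$ whose collars have width bounded below independently of $k$. In both cases let $D_b^i$ be the pullback of $E_b^i$ of order $k$ at $b$.

Suppose that a pullback $P$ of $D_{b'}^q$ of order $n\ge1$ crosses a collar at $b$. Then $f^k(P)$ is a pullback of $E_{b'}^q$ of order $n$ crossing a collar of the $E_b^i$. So $n$ is bounded independently of $k$. For large $k$, the set $P$ is very small, is very close to $b$, and meets the finite set $f^{-n}(b')$. Hence $b\in P$ and $f^n(b)=b'$. Thus $b=b'$ is periodic and $P\subseteq(D_b^q)^*\subseteq D_b^0$, a contradiction.

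\smallskip
\textbf{Step 2.} Choose $A'$ as above, meeting the forward orbit of each $a\in A$. Let $n(a)\ge0$ be the first time at which $a$ enters $A'$. Take small layered discs $\widetilde D^i$ about $A'$, with $q$ large. Let $D_a^i$ be the pullback of $\widetilde D^{7n(a)+i}$ of order $n(a)$ at $a$. Then (1) holds.

Suppose that a pullback $P$ of $D_{a'}^6$ of order $n\ge1$ crosses a collar at $a$, and put $j:=n+n(a')$. If $j<n(a)$, then $f^j(a)\notin A'$ while $f^j(P)\subseteq\widetilde D^q$, which is impossible for small discs. So $j\ge n(a)$, and $f^{n(a)}(P)$ crosses a collar outside $\widetilde D^{7n(a)}$. If $j>n(a)$, this contradicts Step 1. If $j=n(a)$, it contradicts $f^j(P)\subseteq\widetilde D^{7n(a')+6}\subseteq\widetilde D^{7n(a)}$.
\end{proof}

\begin{lemma}\label{L:nice}
With these discs, let $F$ be a $\delta$-perturbation with $\delta$ small.
\begin{enumerate}
\item If $E$ is a connected union of finitely many $F$-pullbacks of $D^4$, the least of whose orders is $k$, then $F^k(E)\subseteq D^5$. Hence $E$ is the $k$-th term of a $\delta$-chain starting in $D^5$.
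\item There are continua $Y_a$ with connected complements and $D_a^2\subset Y_a\subseteq\overline{D_a^3}$, such that for $Y:=\bigcup_aY_a$ we have
$$\partial Y\cap F^{-n}(D^4)=\emptyset\qquad\text{for all }n\ge1.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction on the number of pullbacks. Applying $F^k$, we may assume that $k=0$. Each component of the union of the pullbacks of positive order meets $D^4$. By induction and Lemma \ref{L:layers} it crosses no collar, so it lies in $D^5$.

For (2), let $O:=\bigcup_{n\ge1}F^{-n}(D^4)$, and add to $D_a^2$ all components of $O$ which meet it. By (1), the resulting connected open set lies in $D_a^3$. Its boundary misses $O$. Let $Y_a$ be its closure with the holes filled in.
\end{proof}

\section{Lipschitz homeomorphisms}\label{S:lip}

A \emph{polyhedral disc} is a closed disc glued isometrically from finitely many Euclidean triangles, with its length metric. We use two known theorems.
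\begin{itemize}
\item Every triangulated polyhedral disc can be subdivided into a triangulation by nonobtuse triangles (Burago--Zalgaller \cite{BZ}, Saraf \cite{Saraf}).
\item Let a map from a triangulated disc to $\R^2$ be affine on triangles, and take the boundary homeomorphically onto the boundary of a convex polygon $T$. Suppose that the image of each interior vertex is a convex combination, with positive coefficients, of the images of its neighbors. Suppose also that no interior edge with both ends on the boundary is mapped into $\partial T$. Then the map is a homeomorphism onto $T$ (Tutte \cite{Tutte}, Floater \cite{Floater}).
\end{itemize}
The point of the next lemma is that its constant does not depend on the disc. Related results, for maps of degree one and for round domains, are in \cite{Guth} and \cite{Kovalev}.

\begin{lemma}\label{L:ext}
Let $P$ be a polyhedral disc, $T$ a convex polygon, and $b:\partial P\to\partial T$ a PL homeomorphism which is $L$-Lipschitz for the metric of $P$. Suppose that each point of $\partial P$ with interior angle at most $\pi/2$ is sent to a corner of $T$. Then $b$ extends to a $4L$-Lipschitz PL homeomorphism $P\to T$.
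\end{lemma}

\begin{proof}
Take a nonobtuse triangulation on whose boundary edges $b$ is affine, and divide each triangle into four similar ones. An interior edge with both ends on $\partial P$ now cuts off a boundary angle of at most $\pi/2$. Its ends therefore go to interior points of two different sides of $T$.

Among the extensions $\psi$ of $b$ which are affine on triangles, minimize
$$\sum_{\text{edges }xy}\left(1+\frac{|\psi(x)-\psi(y)|^2}{L^2|xy|^2}\right)^p.$$
At a minimum, the derivative with respect to each interior vertex vanishes. This says that its image is a convex combination of those of its neighbors, with positive coefficients. So $\psi$ is a homeomorphism onto $T$.

Each coordinate of $b$ extends to an $L$-Lipschitz function on $P$. This gives a competitor with all terms at most $3^p$. For large $p$, all terms of the minimizer are thus at most $5^p$, so it stretches each edge by at most $2L$. Each triangle has an angle in $[\pi/3,\pi/2]$, hence $\|D\psi\|\le4L$.
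\end{proof}

\begin{proposition}\label{P:cap}
There is an absolute constant $C_0$ with the following property. Let $Q\subset[-1,1]^2$ be a polygon, and $Y\subset\Int Q$ a nondegenerate continuum with connected complement. Let $u:Q\setminus Y\to[0,\infty)$ be PL and $\kappa:Q\setminus Y\to[1,\infty)$ be any function, both tending to infinity at $Y$. Then for every $\eta>0$ there is a PL homeomorphism $\chi$ of $Q$, equal to the identity on $\partial Q$, such that for tangent vectors $\xi$ at $x$,
$$|D\chi\,\xi|\le C_0\,\kappa(x)\big(|\xi|+|Du\,\xi|\big)\ \text{ if }x\notin Y,\qquad |D\chi\,\xi|\le\eta|\xi|\ \text{ if }x\in Y.$$
\end{proposition}

\begin{proof}
Write $\|\xi\|:=|\xi|+|Du\,\xi|$, and let $C$ denote absolute constants. For a vector $z$, let $[z]_s$ be obtained by truncating each coordinate to $[-s,s]$, with $[z]_s:=0$ for $s\le0$.

\medskip
\noindent\textbf{A shortest loop.}
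Let $\ell_0$ be the length of the graph of $u$ over $\partial Q$, and $M:=\max(1,\ell_0/\diam Y)$. Choose $t>\max_{\partial Q}u$ so that $\kappa\ge M$ on $\{u\ge t\}$. Put
$$\Psi(x):=\big(x,\,M[x]_{u(x)-t}\big),\qquad\Phi_0:=(\Psi,u),$$
and let $m_0$ be the polyhedral metric induced by $\Phi_0$ on the annulus $Q\setminus Y$. Then
\begin{equation}\label{E:m0}
|D\Phi_0\,\xi|\le C\min(\kappa(x),M)\,\|\xi\|.
\end{equation}
An essential loop in $\{u\ge t+1\}$ has $m_0$-length at least $2M\diam Y>\ell_0$. So the essential loops no longer than $\partial Q$ lie in the compact set $\{u\le t+1+\ell_0\}$, and there is a shortest essential loop $\Gamma$, of length $\ell$. By minimality it is simple and polygonal. It bounds a polygon $P\supset Y$ whose interior $m_0$-angles are at least $\pi$. Also by minimality,
\begin{equation}\label{E:taut}
\text{each arc of $\Gamma$ is $m_0$-shortest in its homotopy class in $Q\setminus Y$.}
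\end{equation}

\medskip
\noindent\textbf{The target.}
Let $T_h$ be the convex pentagon with vertices $(\pm\ell/2,0)$, $(\pm\ell/2,h)$ and $(0,2h)$. Gluing its left and right boundaries at equal heights gives a disc, made of the cylinder $(\R/\ell\Z)\times[0,h]$ and a cap. We claim that there is $\Lambda\ge1$ with the following property. For every $h\ge\Lambda$ and $a\in\Gamma$, there is a PL homeomorphism $\beta$ from this disc onto $P$ which parametrizes $\Gamma$ by $m_0$-arclength, takes the two lower corners to $a$, and satisfies
\begin{equation}\label{E:beta}
\|D\beta\|\le3\ \text{ on the cylinder},\qquad\|D\beta\|\le\Lambda\ \text{ everywhere}.
\end{equation}
Indeed, take first $h=1$ and one point $a$. Divide a thin inner collar of $\Gamma$ into trapezoids, and map rectangles of the cylinder onto them, each by two affine pieces. The horizontal derivative is then at most $2$. Extend over the cap by any PL homeomorphism. To change $a$, precompose on the cylinder with a twist $(x,y)\mapsto(x+s(1-y),y)$, $0\le s<\ell$. Finally rescale the height, which divides the vertical derivative by $h$.

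\medskip
\noindent\textbf{The domain.}
Take $h\ge\max(\Lambda,\ell)$ large, put $H:=t+1+\ell_0+2h+2\ell+M$, and then take $\epsilon>0$ small. The map
$$\Phi(x):=\big(\epsilon x,\ [\Psi(x)]_{H-u(x)},\ \min(u(x),H)\big)$$
extends over $Y$ as $(\epsilon x,0,H)$. It is a PL embedding of $Q$; let $m$ be the induced metric. We have $m\le Cm_0$ off $Y$. Within $m$-distance $2h+2\ell$ of $\Gamma$ we have $\Phi=(\epsilon x,\Phi_0)$, and hence $m\ge m_0$. For small $\epsilon$, the interior $m$-angles of $P$ exceed $\pi/2$.

Pick $o\in Y$ and an $m$-shortest path $\sigma$ from $o$ to $\Gamma$, ending at $a$. Its length $|\sigma|$ exceeds $2h$. Cut $(P,m)$ along $\sigma$ to get a polyhedral disc $\widehat P$, bounded by $\Gamma$ and two copies of $\sigma$. All its angles exceed $\pi/2$, except perhaps at $o$ and at the two copies of $a$.

\medskip
\noindent\textbf{The boundary map.}
Define $b:\partial\widehat P\to\partial T_h$ as follows. Send $\Gamma$ to the base by $m_0$-arclength. On each copy of $\sigma$, send the point at distance $s$ from $a$ to the point at height $y(s)$ on the corresponding side. Here $y(s)=s$ for $s\le2h-\nu$, and $y$ is affine afterwards, with $y(|\sigma|)=2h$.

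We claim that $b$ is $4$-Lipschitz for small $\nu>0$. Let $p,q\in\partial\widehat P$ be joined in $\widehat P$ by a path of length $\rho$. On $\sigma$, the parameter $s$ is the distance to $\Gamma$, so it is $1$-Lipschitz.
\begin{itemize}
\item Let $p,q\in\Gamma$. We may assume $\rho<\ell$, so that $m\ge m_0$ along the path. Since $\widehat P\setminus\{o\}$ is simply connected, the path is homotopic in $Q\setminus Y$ to the arc from $p$ to $q$ in $\Gamma$ cut at $a$. So $|b(p)-b(q)|\le\rho$ by \eqref{E:taut}.
\item If $p,q$ lie on the same copy of $\sigma$, then $|b(p)-b(q)|\le2|s(p)-s(q)|\le2\rho$.
\item If $p\in\sigma$ and $q\in\Gamma$, then $s(p)\le\rho$. Passing through the copy of $a$ below $p$, the two previous cases give $|b(p)-b(q)|\le4\rho$.
\item Let $p,q$ lie on different copies of $\sigma$, with $s(p)\le2h$. Closing the path along $\sigma$ gives a loop around $o$ of length at most $2\rho$, so $2\rho\ge\ell$. Hence $|b(p)-b(q)|\le\ell+\rho\le3\rho$.
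\item In the remaining case, $p,q$ lie on different copies and $s(p),s(q)>2h$. The two copies meet only at $o$, at a positive angle. So $\rho$ is at least a constant, independent of $\nu$, times $2|\sigma|-s(p)-s(q)$. The slope of $y$ in this range tends to $0$ with $\nu$, which gives the claim.
\end{itemize}

\medskip
\noindent\textbf{Conclusion.}
By Lemma \ref{L:ext}, $b$ extends to a $16$-Lipschitz PL homeomorphism $\psi:\widehat P\to T_h$. Let $\chi:=\beta\circ\psi$ on $P$, and $\chi:=\id$ elsewhere. On $Y$ we have $\|D\chi\|\le16\Lambda\epsilon\le\eta$.

Let $x\in P\setminus Y$. If $\psi(x)$ has height less than $h$, the required bound follows from \eqref{E:m0} and \eqref{E:beta}. Otherwise $x$ is at $m$-distance at least $h/16$ from $\Gamma$; cutting along the shortest path $\sigma$ does not change this distance. The set $\{\kappa\le\Lambda M\}$ is relatively compact in $Q\setminus Y$, so it lies within bounded $m_0$-distance of $\Gamma$. For large $h$ we therefore have $\kappa(x)>\Lambda M$, and
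$|D\chi\,\xi|\le C\Lambda M\|\xi\|\le C\kappa(x)\|\xi\|$.
\end{proof}

Small polygons in $S^2$ have uniformly bi-Lipschitz PL charts, so the proposition applies to them as well.

\section{Expansion away from the critical points}\label{S:away}

\subsection{The surgery}

We first apply Proposition \ref{P:cap} to a nice set.

\begin{proposition}\label{P:surgery}
Let $F$ be a PL perturbation, and $Y$ as in Lemma \ref{L:nice}. Let $Z\subset W_1$ be compact, and suppose that $F$ is expanding and has no critical points on a neighborhood of $Z$. Let $L\ge1$ and $\eta>0$. Then there are polygons $Q_a\subset D_a^4$ with $Y_a\subset\Int Q_a$, and a PL homeomorphism $\chi$ supported in $Q:=\bigcup_aQ_a$, such that for tangent vectors $\xi$ at $x\in Q$:
\begin{enumerate}
\item $|D\chi\,\xi|\le\eta|\xi|$ if $x\in Y$;
\item $|D\chi\,\xi|\le\eta|DF^r\xi|$ if $r\ge1$, $F^r(x)\in Q$, and $F^k(x)\in Z$ for $1\le k\le r-L$.
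\end{enumerate}
\end{proposition}

\begin{proof}
Fix an open set $D'$ with $Y\subset D'\Subset D^4$. Call $(x,r)$, with $r\ge1$, a \emph{return} if $x,F^r(x)\in D'$ and $F^k(x)\in Z$ for $1\le k\le r-L$. There are $c>0$ and $\lambda>1$ such that every return satisfies
\begin{equation}\label{E:return}
|DF^r\xi|\ge c\lambda^{r-k}|DF^k\xi|,\qquad0\le k\le r.
\end{equation}
Each compact set $F^{-r}(\overline{D'})$ misses $\partial Y$, so $r\to\infty$ as $x\to\partial Y$.

\smallskip
\textbf{Claim.} \emph{There is $C$ such that, for every neighborhood $U$ of $Y$, some PL function $u_U:S^2\to[0,1]$ is supported in $U$, equals $1$ near $Y$, and satisfies $|Du_U\,\xi|\le C|DF^r\xi|$ for all returns.}

\smallskip
It suffices to find, for each $y\in\partial Y$, such a function which equals $1$ near $y$. We then take the maximum of finitely many of them, and set it equal to $1$ on $Y$. If $F^k(y)\notin Z$ for some $k\ge1$, then no return starts near $y$, and any function with small support will do.

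Otherwise, fix a small $s>0$, independent of $y$ and $U$. Using the maximum norm of $\R^3$, consider the PL function
$$g_n(x):=\max_{0\le k\le n}\|F^k(x)-F^k(y)\|_\infty.$$
By Lemma \ref{L:branch}, the intersection of the compact polyhedra $\{g_n\le s\}$ lies in the finite set $F^{-1}(F(y))$. So for large $n$ the component of $\{g_n\le s\}$ containing $y$ lies in $U$. Take $\min(1,2-2g_n/s)$ on this component, and $0$ elsewhere. Since $F^k(y)\notin D^4$ for $k\ge1$, a return starting in the component has $r>n$. Now \eqref{E:return} proves the Claim, with $C=2/(sc)$.

\smallskip
Let $\eta'>0$. Choose inductively open sets $D'\supset U_1\supset U_2\supset\cdots$ shrinking to $Y$, with $u_{U_j}=1$ on $U_{j+1}$, such that $|\xi|\le(\eta'/j)|DF^r\xi|$ for all returns starting in $U_j\setminus Y$. Take $Q\subset U_1$, and put
$$u:=\eta'\sum_{j\ge1}\frac{u_{U_j}}{j},\qquad\kappa:=j\ \text{ on }U_j\setminus U_{j+1}.$$
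Both tend to infinity at $Y$, and $\kappa(x)(|\xi|+|Du\,\xi|)\le\eta'(1+C)|DF^r\xi|$ for returns starting in $Q\setminus Y$. For small $\eta'$, Proposition \ref{P:cap} gives (2) off $Y$. It also makes $\|D\chi\|$ as small as we like on $Y$, which gives (1) and, by \eqref{E:return}, the rest of (2).
\end{proof}

\begin{remark}\label{R:pieces}
\textup{Suppose that orbit segments are cut into pieces, so that each piece of length $r$ expands tangent vectors by at least $c'\lambda^r$, and each piece but the first and last expands them by at least $2$. Then these segments are uniformly expanded, because $\max(2,c'\lambda^r)\ge\lambda_1^r$ for some $\lambda_1>1$.}
\end{remark}

\subsection{Induction over invariant sets}

Call a compact set $K\subseteq X$ with $f(K)\subseteq K$ \emph{good} if it has an open neighborhood $V$ such that, for every $\delta>0$, some PL $\delta$-perturbation is expanding on $V$. The constants of expansion may depend on $\delta$, but $V$ may not.

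\begin{proposition}\label{P:good}
Every compact forward invariant set $K\subseteq X$ without critical points is good.
\end{proposition}

\begin{proof}
The empty set is good. If the intersection of a nested family of compact invariant sets is good, then so is some member of the family. So if the claim fails, Zorn's lemma gives a minimal counterexample $K\ne\emptyset$. We show that $K$ is good.

\medskip
\noindent\textbf{Choice of $V$.}
Take $\rho_0$ such that $N_{4\rho_0}(K)\subseteq W_*$ contains no critical point. Pick $a\in K$, and apply Lemma \ref{L:layers} to $\{a\}$. We take the discs so small that, for small $\delta$, all terms of $\delta$-chains starting in $D^5$ have diameter less than $\rho_0$.

The set $K'$ of points of $K$ whose orbits avoid $D^0$ is a proper subset of $K$. So it is good, with a neighborhood $V'\subseteq N_{\rho_0}(K)$. Let $Z\subset V'$ be a compact neighborhood of $K'$. By compactness there are $\rho<\rho_0$ and $L_0$ such that, for small $\delta$ and every $\delta$-perturbation $F$,
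\begin{equation}\label{E:inZ}
z,F(z),\dots,F^{L_0}(z)\in N_{2\rho}(K)\setminus D^0\quad\Longrightarrow\quad z\in Z.
\end{equation}
Choose $L_1$ so that, for small $\delta$, the $\delta$-chains starting in $D^5$ have $\diam E_k<\rho$ for $k\ge L_1$. Put $L:=L_0+L_1+1$ and $V:=N_\rho(K)$.

\medskip
\noindent\textbf{The perturbation.}
Let $\epsilon>0$. Choose $n\ge L_1$ and a small $\delta<\min(\epsilon/2,\rho_0)$ such that the same chains have $\diam E_n<\epsilon/2$. Take a PL $\delta$-perturbation $F$ which is expanding on $V'$. Let $Q$ and $\chi$ be given by Proposition \ref{P:surgery} with $\eta=1/2$.

The map $F':=F\circ\chi^{-1}$ need not be close to $f$, so we move the surgery to depth $n$. On each $F$-pullback $P$ of $Q$ of order $n$ on which $F^n$ is injective, let $\chi_n:=(F^n|_P)^{-1}\circ\chi\circ F^n$. Let $\chi_n:=\id$ elsewhere. By the Alexander trick,
$$G:=F\circ\chi_n^{-1}$$
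is a PL $\epsilon$-perturbation of $f$. It remains to show that $G$ is expanding on $V$.

\medskip
\noindent\textbf{Expansion.}
Let $x_0,\dots,x_N\in V$ be an orbit of $G$. Fix $j\le N-n$ and $k\le n$, and consider the points
$$F^{k-i}(x_{j+i}),\qquad0\le i\le k.$$
If $x_{j+i}\notin F^{-n}(Q)$, the points with indices $i$ and $i+1$ coincide. Otherwise they lie in a common pullback of $Q$ of order $n-k+i$. In particular, all of them are defined, and Lemma \ref{L:nice}(1) gives $\dist(F^k(x_j),x_{j+k})<\rho_0$.

If $P$ is a pullback of $Q$ of order $n$ containing $x_j$, it follows that $F^k(P)\subseteq N_{3\rho_0}(K)$ for $k\le n$. So $F^n$ has no critical point in $P$, and is injective there. Hence $F^n\circ G=F'\circ F^n$ near $x_j$, and the points $y_j:=F^n(x_j)$, $j\le N-n$, form an orbit of $F'$.

Now take $k=n$. The $i$-th link above has order $i$, and occurs only if $x_{j+i}\in F^{-n}(Q)$. So if $y_j,\dots,y_{j+L_1}\notin Q$, all links have order greater than $L_1$. Then $\dist(y_j,x_{j+n})<\rho$, and $y_j\in N_{2\rho}(K)$. By \eqref{E:inZ}, we conclude that $y_j\in Z$ whenever $y_j,\dots,y_{j+L-1}\notin Q$.

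Cut the orbit $(y_j)$ at its visits to $Q$. Each piece lies in $Z$, except for at most $L+1$ points at its ends. By Proposition \ref{P:surgery}(2), each piece from $Q$ to $Q$ expands by at least $2$. By Remark \ref{R:pieces}, $F'$ expands uniformly along such orbits. Since $n$ is fixed and $DF^n$ is bounded above and below, $G$ is expanding on $V$.
\end{proof}

\section{The critical points}\label{S:crit}

\subsection{Construction of the family}

Let $A$ be the critical set, which may be empty, and let $v_a:=f(a)$. Take discs $D_a^i\subset W_*$ as in Lemma \ref{L:layers}, with $f(D^6)\subset W_1$. Call a set \emph{controlled} if it is a term of a $\delta$-chain which starts either in $D^5$ or with a set of diameter less than $\delta$. If the discs and then $\delta$ are small enough,
\begin{equation}\label{E:control}
\parbox{0.85\textwidth}{controlled sets have diameter less than $r_0/2$, and no term of such a chain, except perhaps the first, crosses a collar.}
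\end{equation}

The set $K$ of points of $X$ whose orbits avoid $D^0$ is good. Let $V$ be the corresponding neighborhood, shrunk so that $\overline V\cap A=\emptyset$, and let $Z\subset V$ be a compact neighborhood of $K$. By compactness there is $L$ such that, for small $\delta$, an orbit segment of length $L$ of a $\delta$-perturbation in $W_*\setminus D^0$ starts in $Z$.

Choose polygons $\Delta_a$ and $R_a$ with
$$f(D_a^1)\Subset\Int\Delta_a,\qquad\Delta_a\subset\Int R_a,\qquad R_a\subset f(D_a^2).$$
Give $\Delta:=\prod_a\Delta_a$ the maximum metric. By coning in a PL chart in which $R_a$ is a square, we get PL homeomorphisms $\tau_{a,w}$, $w\in\Delta$, which are supported in $R_a$ and take $v_a$ to $w_a$. They equal the identity for $w=v$, and for some $M_1\ge1$,
\begin{equation}\label{E:push}
\dist\big(\tau_{a,w}^{-1}(z),\tau_{a,w'}^{-1}(z')\big)\le M_1\max\big(\dist(z,z'),\dist(w,w')\big).
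\end{equation}

Now fix a small $\delta$, and a PL $\delta$-perturbation $F=f\circ\alpha^{-1}$ which is expanding on $V$. There are $0<c\le1$ and $\lambda>1$ with
\begin{equation}\label{E:outside}
|DF^n\xi|\ge c\lambda^n|\xi|\qquad\text{if }x,\dots,F^{n-1}(x)\in W_*\setminus D^0.
\end{equation}
Since $W_*$ is covered by finitely many triangles on which $F$ is bi-Lipschitz, there is $M_2\ge1$ with
\begin{equation}\label{E:diam}
\diam E\le M_2\diam F(E)\qquad\text{for connected }E\subseteq W_*.
\end{equation}
As $\delta$ is small, $\widetilde R_a:=F^{-1}(R_a)\cap D_a^2$ is a polygon with the critical point $\alpha(a)$ in its interior. Let $G_w:=\tau_{a,w}\circ F$ on each $D_a^2$, and $G_w:=F$ elsewhere.

Finally, put $M:=M_1M_2$ and apply Proposition \ref{P:surgery} with $\eta:=c/(8M)$. We define
$$F_w:=G_w\circ\chi^{-1},\qquad w\in\Delta.$$
These are PL branched covers $W_1\to W_0$ with critical values $w_a$. They agree with $F$ outside $Q$, and with $F_v$ outside the compact set $\Sigma:=\chi(\bigcup_a\widetilde R_a)\subset\Int Q$.

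\begin{lemma}\label{L:expand}
Each $F_w$ is expanding on a neighborhood of $W_*$. Moreover, $|DF_w^n\xi|\ge c|\xi|$ at every point $z$ with $F_w^n(z)\in Q$.
\end{lemma}

\begin{proof}
An orbit segment in $W_1$ lies in $W_*$, except perhaps for its last point. Cut it at its visits to $Q$. The piece before the first visit satisfies \eqref{E:outside}, and so do the other pieces after their first step. Consider a piece from $z\in Q$ to $Q$. If $\chi^{-1}(z)\in Y$, it expands by at least $c/(\eta M)=8$, since $|DG_w\xi|\ge|\xi|/M$. Otherwise $G_w=F$ near $\chi^{-1}(z)$, and the piece expands by at least $1/\eta$ by Proposition \ref{P:surgery}(2). Both claims follow, the first by Remark \ref{R:pieces}.
\end{proof}

The next estimate says that inverse branches contract even while the parameter moves.

\begin{lemma}\label{L:contract}
There are $s>0$, $C\ge1$ and $\theta<1$ with the following property. Let $E_0,\dots,E_n$ be connected sets of diameter at most $s$, with $E_j\subseteq W_*$ for $j<n$. Let $\Omega_j\subseteq\Delta$, and suppose that each point of $E_{j-1}$ is sent into $E_j$ by some $F_w$ with $w\in\Omega_j$. Then either $\diam E_0\le C\theta^n\diam E_n$, or for some $1\le k\le n$,
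$$\diam E_0\le\theta^k\max(\diam E_k,\diam\Omega_k).$$
\end{lemma}

\begin{proof}
We apply Lemma \ref{L:branch} to $F_v$ on $\overline{W_*\setminus\Sigma}$. If no $E_j$ with $j<n$ meets $\Sigma$, this gives the first alternative. Otherwise let $E_j$ be the first one which does. For small $s$, the ball of radius $s$ about a point of $E_j$ lies in $Q$. So Lemmas \ref{L:branch} and \ref{L:expand} give
$$\diam E_0\le\min(2/c,\,C_1\theta_1^{\,j})\diam E_j$$
for some $C_1$ and $\theta_1<1$. Also, $\chi^{-1}(E_j)$ is small and meets some $\widetilde R_a$. So it lies in $D_a^2\subset Y$, together with the geodesics joining its points. By Proposition \ref{P:surgery}(1), \eqref{E:diam} and \eqref{E:push},
$$\diam E_j\le\eta M\max(\diam E_{j+1},\diam\Omega_{j+1}).$$
The product of the two factors is at most $\min(1/4,C_1\theta_1^{\,j})$. This is at most $\theta^{j+1}$ for a suitable $\theta<1$.
\end{proof}

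\subsection{The pullback argument}

Let $(\pi_t)_{0\le t\le1}$ be an isotopy supported in $W_*$ with $\pi_0=\id$. Let $w^0\in\Delta$ and $g:=F_{w^0}\circ\pi_1$, and put $w(t):=(\pi_t(w^0_a))_{a\in A}$. As long as $w(t)\in\Delta$, the maps $\pi_t^{-1}\circ F_{w(t)}$ form a continuous family of branched covers with fixed critical values. By homotopy lifting, the isotopy then has a unique continuation satisfying
\begin{equation}\label{E:lift}
F_{w(t)}\circ\pi_{t+1}=\pi_t\circ g.
\end{equation}
It is still supported in $W_*$, because $F_w=g=f$ maps $W_1\setminus W_*$ outside $W_1$. For a closed interval $I\subseteq[0,1]$, let
$$e_n(I):=\sup_x\ \diam\{\pi_{t+n}(x):t\in I\}.$$

\begin{lemma}\label{L:converge}
If $e_0(I)<s/C$, then $e_n(I)\le C\theta^ne_0(I)$ as long as the isotopy is defined. Hence, if it is defined for all $t\ge0$, then $\pi_t$ converges uniformly to a monotone map $\pi$, and $\pi\circ g=F_w\circ\pi$ for $w:=\lim w(t)$.
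\end{lemma}

\begin{proof}
Suppose first that $e_j(I)\le s$ for $j\le n$. Apply Lemma \ref{L:contract} to
$$E_j:=\{\pi_{t+n-j}(g^j(x)):t\in I\},\qquad\Omega_j:=\{w(t+n-j):t\in I\},$$
which both have diameter at most $e_{n-j}$. If the orbit of $x$ leaves $W_*$ we stop there, where $E_j$ is a point. We obtain
$$e_n\le\max\Big(C\theta^ne_0,\ \max_{1\le k\le n}\theta^ke_{n-k}\Big),$$
so $e_n\le C\theta^ne_0<s$ by induction. Since the last inequality is strict, we can remove the extra assumption by letting $I$ grow continuously from a point. For the second claim, divide $[0,1]$ into finitely many short intervals and use (T3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We have $f=F_v\circ\chi\circ\alpha$. Let $(\pi_t)_{0\le t\le1}$ be the given isotopy from $\id$ to $\alpha$, followed by an isotopy from $\alpha$ to $\chi\circ\alpha$ which moves points only within $Q$. We apply the construction above with $g=f$ and $w^0=v$.

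\medskip
\noindent\textbf{The isotopy is defined for all times.}
We prove by induction that $\pi_t$ is defined on $[0,n]$ and that all tracks $T_n(x):=\{\pi_t(x):0\le t\le n\}$, $x\in W_1$, are controlled. This is clear for $n=0$; assume it for $n$.

If $T_n(v_a)$ left $f(D_a^1)$, an initial part of it would lift under $f$ to a path from $a$ to $\partial D_a^1$. This path would extend a $\delta$-chain ending with $T_n(v_a)$ and cross a collar, contrary to \eqref{E:control}. So $w_a(t)\in f(D_a^1)$ for $t\le n$, and $\pi_t$ is defined on $[0,n+1]$.

Let $x\in W_1$. If $f(x)\notin W_1$, then $T_{n+1}(x)$ is just the track from $x$ to $\alpha(x)$, which is controlled. Otherwise, since $F_w=F$ outside $Q$, equation \eqref{E:lift} gives
$$T_{n+1}(x)\setminus Q\subseteq N_\delta\big(f^{-1}(T_n(f(x)))\big).$$
So $T_{n+1}(x)$ is controlled if it misses $Q$. Suppose it meets $Q\subset D^4$. By \eqref{E:control}, no subpath outside $Q$ can join $\partial D^4$ to $\partial D^5$. So the track lies in $D^5$, and is again controlled.

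\medskip
\noindent\textbf{The limit is a conjugacy.}
Lemma \ref{L:converge} gives a monotone map $\pi$ and $w\in\Int\Delta$ with $\pi\circ f=F_w\circ\pi$. By \eqref{E:control}, the fibers of $\pi$ have diameter at most $r_0$. A nondegenerate fiber lies in $W_*$, and $f$ maps it into another nondegenerate fiber. It therefore lies in pullbacks of all orders of connected sets of diameter at most $r_0$, contradicting (N2). So $\pi$ is a homeomorphism, and (1) and (2) follow from Lemma \ref{L:expand}.

\medskip
\noindent\textbf{The converse, and claim \textup{(3)}.}
Let now $F$ be any system satisfying (1) and (2). Passing to preimages, we may assume that all sets below lie well inside $V$. Choose $N$ with $c\lambda^N\ge8$. A sufficiently small connected set $E$ lies in a closed ball of radius at most $2\diam E$ which contains no critical value of $F^N$, except perhaps its center. Each pullback of this ball of order $N$ contains a single preimage of the center. Lifting radii shows that it has diameter at most $\frac12\diam E$. So pullbacks of small sets shrink exponentially.

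This proves [Expansion], and shows that H\"older functions are topologically H\"older. In the other direction, $F$ is Lipschitz near its repellor, say with constant $\Lambda$. So for some $r>0$, each ball of radius $r\Lambda^{-n}$ centered in the repellor lies in an element of $\mathcal U_n$. Hence topologically H\"older functions are H\"older.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:rational}]
For a TCE map, pullbacks of small discs centered in the Julia set shrink exponentially, and the Fatou set consists of the basins of finitely many attracting cycles \cite{PRS}. Remove a closed trapping neighborhood of these cycles and pass to preimages. We get a system satisfying (N1) and (N2), whose repellor is the Julia set.

By the theorems of Koenigs and B\"ottcher, the return map at an attracting periodic point of local degree $k\ge1$ is topologically conjugate to a PL map. This is the cone over the standard $k$-fold covering of the boundary of a square, scaled by $1/2$. Pulling back gives a PL structure on the Fatou set in which $f$ is PL. By (T1), we may thus assume that $f$ is PL near $S^2\setminus W_1$, and (N3) holds for large $W_*$. In the proof above, $F_w=f$ and $\pi=\id$ outside $W_*$. So $\pi\circ f\circ\pi^{-1}$ is PL on the whole sphere.
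\end{proof}

\section{The universal family}\label{S:family}

Now let $W_0=W_1=S^2$. We keep the family of Section \ref{S:crit}, with parameters in $\Int\Delta\cong\R^{2m}$.

Each $F_w$ is weakly coarse expanding. Indeed, it satisfies [Expansion] by Theorem \ref{T:main}. Any two points are joined by a chain of boundedly many elements of $\mathcal U_0$. Lifting such chains shows that the $n$-th preimages of a point become dense, uniformly in the point. So $F_w$ is locally eventually onto.

\begin{lemma}\label{L:near}
Let $w^*\in\Int\Delta$. If a branched covering $g$ with $m$ critical points is close enough to $F_{w^*}$, then $\pi\circ g=F_w\circ\pi$ for some $w$ and some monotone $\pi$ taking the critical values of $g$ to those of $F_w$. Moreover, $(w,\pi)\to(w^*,\id)$ as $g\to F_{w^*}$.
\end{lemma}

\begin{proof}
Fix small disjoint discs about the critical values of $F_{w^*}$. Outside them, homotopy invariance of the degree shows that $g$ has exactly one local inverse branch near each one of $F_{w^*}$. So the two maps are isomorphic coverings there, and the preimages of the discs are small discs mapped with the same degrees.

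Each of the $m$ discs of degree greater than $1$ contains a critical point of $g$, hence exactly one. Call its value $w^0_a$. Then $g$ and $F_{w^0}$ are cyclic covers on corresponding discs, with the same branch values. So the isomorphism extends, and $g=F_{w^0}\circ\pi_1$ with $(w^0,\pi_1)$ close to $(w^*,\id)$.

Join $\id$ to $\pi_1$ by an isotopy with small tracks. By Lemma \ref{L:converge}, its continuation moves points by at most $Ce_0([0,1])/(1-\theta)$. So $w(t)$ never leaves $\Delta$, and the limit has the required properties.
\end{proof}

The same argument shows that any branched covering near $F_{w^*}$ has at least $m$ critical points. So the condition on their number is automatic when $m=2d-2$.

\begin{proof}[Proof of Theorem \ref{T:family}]
By Section \ref{S:crit}, we may assume that $f=F_{w^*}$ with $w^*\in\Int\Delta$. Fix a small $\varepsilon$, and then $\mathcal N$ so small that Lemma \ref{L:near} gives semiconjugacies within $\varepsilon/2$ of the identity.

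\medskip
\noindent\textbf{Uniqueness.}
Let $(w,\pi)$ be any pair as in (1), and let $w^0_a$ be the critical values of $g$. The fiber $\pi^{-1}(w_a)$ is a small continuum near $w^0_a$, with connected complement since $\pi$ is monotone. Its local preimage under $g$ is the fiber over the corresponding critical point of $F_w$, so it is connected. This forces $w^0_a\in\pi^{-1}(w_a)$.

Let $(w',\pi')$ be a second pair, and $e:=\sup\dist(\pi,\pi')\le2\varepsilon$. By the above, $\dist(w,w')\le e$. Put $p:=\chi^{-1}\circ\pi$ and $p':=\chi^{-1}\circ\pi'$. Let $R_a^+\subset D_a^2$ be a polygon with $\widetilde R_a\subset\Int R_a^+$. We claim that
\begin{equation}\label{E:sheet}
\dist(p(y),p'(y))\le4Me\qquad\text{whenever }p(y)\in R_a^+.
\end{equation}
By \eqref{E:push}, the points $F(p(y))$ and $F(p'(y))$ are within $M_1e$ of each other. If $\dist(F(p(y)),v_a)\le M_1e$, then $p(y)$ and $p'(y)$ lie in the local preimage of $\overline B(v_a,2M_1e)$. This set is connected, so \eqref{E:diam} applies.

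The remaining points $y$ form the preimage of an annulus under the monotone map $p$, hence a connected set. For these $y$, the map $F$ has disjoint sheets near $R_a^+$ over $\overline B(F(p(y)),M_1e)$. The condition that $p(y)$ and $p'(y)$ lie on the same sheet is open and closed in $y$. It holds when $p(y)\in\partial R_a^+$, as $\varepsilon$ is small. So it always holds, and \eqref{E:diam} again gives \eqref{E:sheet}.

Now take any $x$. If neither $\pi(g^k(x))$ nor $\pi'(g^k(x))$ ever lies in $\Sigma$, these are two close orbits of $F_v$, and they coincide by Lemma \ref{L:branch}. Otherwise let $k$ be the first time at which one of them does, and put $y:=g^k(x)$. Then $p(y)\in R_a^+$ for some $a$. By Lemmas \ref{L:branch} and \ref{L:expand}, Proposition \ref{P:surgery}(1) and \eqref{E:sheet},
$$\dist(\pi(x),\pi'(x))\le c^{-1}\dist(\pi(y),\pi'(y))\le4c^{-1}\eta Me=e/2.$$
Hence $e=0$, which proves (1).

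\medskip
\noindent\textbf{Continuity.}
Let $g_n\to g$ in $\mathcal N$, and let $(\pi_t)$ be the isotopy constructed for $g$, with limit $(w,\pi)$. By \eqref{E:lift}, the map $\pi_t\circ g\circ\pi_t^{-1}$ tends to $F_w$ as $t\to\infty$. For $t$ large and then $n$ large, we can thus apply Lemma \ref{L:near} at $w$ to $\pi_t\circ g_n\circ\pi_t^{-1}$. We get a pair $(w',\pi')$ as close as we like to $(w,\id)$. By (1), the pair associated with $g_n$ is $(w',\pi'\circ\pi_t)$. This proves (2).

Claim (3) holds because the fibers of $\pi$ are continua of diameter at most $2\varepsilon$, and $g$ maps fibers into fibers.

\medskip
\noindent\textbf{Postcritically finite parameters.}
Fix $w\in\Int\Delta$. The map $F_w$ is a factor of a full shift \cite[Section 2.6]{DPTUZ}, so it has infinitely many cycles. Choose a cycle which meets no critical orbit, and a point $y$ outside the cycle which maps into it. For large $n$, there are distinct points $y_z\in F_w^{-n}(y)$ close to the distinct critical values $z$.

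The finite set $O:=\{F_w^k(y_z):k\ge1\}$ contains no $z$ and no $y_z$. So some homeomorphism $\gamma$ close to the identity fixes $O$ pointwise and takes each $z$ to $y_z$. Then $\gamma\circ F_w$ is postcritically finite. By Lemma \ref{L:near}, so is $F_{w'}$ for some $w'$ close to $w$. This proves (4).
\end{proof}

\end{document}
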